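# Signature cumulants from a random walk: a short proof of the Bonnier–Oberhauser theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonnier and Oberhauser expressed signature cumulants as sums over ordered partitions and showed that vanishing cross-cumulants characterise independence. We give a one-page proof of their theorem. Concatenate $n$ independent copies of the random path. The moments of the resulting signature are polynomials in $n$, and the cumulants are their linear coefficients. Expanding a moment gives the partition formula, and expanding a covariance gives the independence criterion. A separate section clarifies the moment-determinacy hypothesis.

## 1. The theorem

**Series.** A series $x\in T((\mathbb R^d))$ is a real function on the words in the alphabet $[d]=\{1,\dots,d\}$. We write $x(w)=\langle x,e_w\rangle$ and extend $x$ linearly to finite sums of words. The product is given by

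$$(x_1\cdots x_n)(w)=\sum_{w=u_1\cdots u_n}x_1(u_1)\cdots x_n(u_n). \tag{1}$$

The sum is over all *cuts* of $w$ into $n$ consecutive, possibly empty, *pieces*. The usual power series $\exp$ and $\log$ are inverse bijections between the series with $x(\varnothing)=0$ and those with $x(\varnothing)=1$.

**Signatures.** Let $u⧢v$ be the sum of all interleavings (shuffles) of the words $u$ and $v$, with multiplicity. Fix $p\ge1$. By a *signature* we mean the series $x=\mathbf x_{0,T}$ of a weakly geometric $p$-rough path $\mathbf x$. By definition it satisfies

$$x(\varnothing)=1,\qquad x(u⧢v)=x(u)\,x(v). \tag{2}$$

This is the only property of signatures used in the proof.

As in [1, Remark 3.3 and Appendix B], an unparametrised rough path is identified with its signature. This convention rests on [2]: two such paths have the same signature exactly when they are tree-like equivalent. The $\sigma$-algebra is the one generated by the coordinates.

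Let $X$ be a random signature with integrable coordinates. By (2), products of coordinates are integrable too. The *signature moments* and *signature cumulants* are

$$\mu=\mathbb E X,\qquad \kappa=\log\mu .$$

For $I\subseteq[d]$, let $I^*$ be the set of words with letters in $I$, and put $X|_I=(X(u))_{u\in I^*}$.

**Ordered partitions.** Given words $w_1,\dots,w_k$, let $P$ be the disjoint union of their sets of letter positions. Positions in one word are ordered from left to right, and positions in different words are incomparable. The *kernel* of a map on $P$ is the partition of $P$ into its nonempty fibres.

The set $\operatorname{Orp}(w_1,\dots,w_k)$ consists of the kernels of order-preserving maps $P\to\mathbb N$. For such a partition $\mathbf a$, let $|\mathbf a|$ be its number of blocks. Let $\mathbf a!$ be the number of order-preserving maps $P\to\{1,\dots,|\mathbf a|\}$ with kernel $\mathbf a$. Write $w_j|_B$ for the subword of $w_j$ at the positions in $B$, and set

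$$\mu[\mathbf a]=\prod_{B\in\mathbf a}\mathbb E\big[X(w_1|_B)\cdots X(w_k|_B)\big].$$

For a single word $w$, set $\kappa[\mathbf a]=\prod_{B\in\mathbf a}\kappa(w|_B)$.

**Theorem** (Bonnier–Oberhauser [1, Theorem 3.6 and Proposition 3.5]).

**(a)** *For words $w_1,\dots,w_k$, not all empty,*

$$\kappa(w_1⧢\cdots⧢w_k)=\sum_{\mathbf a\in\operatorname{Orp}(w_1,\dots,w_k)}(-1)^{|\mathbf a|-1}\frac{\mathbf a!}{|\mathbf a|}\,\mu[\mathbf a].$$

**(b)** *For every word $w$,*

$$\mu(w)=\sum_{\mathbf a\in\operatorname{Orp}(w)}\frac{\kappa[\mathbf a]}{|\mathbf a|!}.$$

**(c)** *For $I,J\subseteq[d]$, consider the statements:*

- (i) *$X|_I$ and $X|_J$ are independent;*
- (ii) *$\operatorname{Cov}(X(u),X(v))=0$ for all $u\in I^*$, $v\in J^*$;*
- (iii) *$\kappa(u⧢v)=0$ for all nonempty $u\in I^*$, $v\in J^*$.*

*Then (i) $\Rightarrow$ (ii) $\Leftrightarrow$ (iii). All three are equivalent under the following hypothesis.*

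> **(H)** *The joint law of $(X|_I,X|_J)$ is characterised by the numbers $\mathbb E[X(u)X(v)]$, for $u\in I^*$ and $v\in J^*$.*

Two points about the statement need mention.

First, $\kappa[\mathbf a]$ has the meaning used in the proof of [1, Lemma 3.2]. Read literally, [1, Definition 3.5] would make it a product of means, and (b) would then fail for words of length two.

Second, the introduction of [1] announces the case $p=1$ as Theorem 1.2. It assumes there that $\mu$ characterises the law of $X$, in place of (H). Section 4.3 shows that (iii) $\Rightarrow$ (i) is false under that assumption, so Theorem 3.6 is the correct formulation. All the other assertions of Theorem 1.2 are included above.

## 2. Earlier proofs and what is new

The simplest earlier proofs I know are those in [1]. I know of no simplification in later work on signature cumulants, such as [3, 4].

- Part (b) is a direct expansion of the exponential, which we keep.
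- Part (a) is [1, Proposition 3.3]. The shuffle is expanded over the linear extensions of $P$, and the logarithm is expanded along each extension. The double sum is then regrouped by analysing the image and fibres of a map defined on pairs consisting of an interval partition and a linear extension.
- The authors derive (ii) $\Leftrightarrow$ (iii) by converting (a) into classical cumulants [1, Lemma 3.1 and Corollary 3.4]. They then show that certain coefficients vanish, by enumerating "antichain ancestries" and evaluating a hypergeometric sum [1, Proposition 2.2].
- Their referee gave a much shorter proof of (ii) $\Leftrightarrow$ (iii) [1, Remark 3.2]. It uses the coproduct dual to the shuffle to restate (iii) in the completed tensor square of $T((\mathbb R^d))$. It then passes the exponential through the coproduct and the coordinate projections. That remark does not treat (a).

**What is new** is a proof of both (a) and (c) from one elementary identity, equation (3) below.

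For (a), the linear extensions and the regrouping disappear. The only counting left is choosing a subset of $[n]$.

For (c), we compute one covariance. This needs no partitions, classical cumulants or hypergeometric identity. It also avoids the coproduct and tensor square of the referee's proof. The computation explains the criterion: a shortest nonzero cross-covariance is *equal* to the corresponding cross-cumulant.

Reading cumulants as the coefficient of $n$ in the moments of a sum of $n$ independent copies is a known idea. It uses the dot operation of umbral calculus [5], and Hasebe–Saigo [6] and Hasebe–Lehner [7] use it to define noncommutative cumulants. Here we apply it to concatenated paths. The count in (a) is the standard one for order polynomials [8, Chapter 3]. No result of these works, or of [1], is assumed in the proof.

## 3. The proof

### The random walk

Property (2) is preserved by products. For paths this reflects Chen's identity: the product of signatures is the signature of the concatenation. Here is a direct check. Choosing a shuffle of $u,v$ and cutting it in two is the same as choosing cuts $u=u_1u_2$ and $v=v_1v_2$, a shuffle of $u_1,v_1$, and a shuffle of $u_2,v_2$. So if $x$ and $y$ satisfy (2), then

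$$(xy)(u⧢v)=\sum_{u=u_1u_2,\ v=v_1v_2}x(u_1⧢v_1)\,y(u_2⧢v_2)=(xy)(u)\,(xy)(v).$$

Let $X_1,X_2,\dots$ be independent copies of $X$, and put $Z_n=X_1\cdots X_n$. By (1) and independence,

$$\mathbb EZ_n=\mu^n=\exp(n\kappa)=1+n\kappa+\tfrac12n^2\kappa^2+\cdots .$$

In each coordinate this sum is finite, because $\kappa(\varnothing)=0$. Since $Z_n$ satisfies (2), for words $w_1,\dots,w_k$ that are not all empty we obtain

$$\boxed{\ \mathbb E\big[Z_n(w_1)\cdots Z_n(w_k)\big]=n\,\kappa(w_1⧢\cdots⧢w_k)+n^2\cdot(\text{a polynomial in }n).\ } \tag{3}$$

Polynomials that agree at all positive integers are equal, so we may compare coefficients of $n$.

### Proof of (a)

Expand each $Z_n(w_j)$ by (1). Cutting every $w_j$ into $n$ pieces is the same as choosing an order-preserving map $f:P\to[n]$, which sends each position to the number of its piece. By independence of the $X_i$, the term indexed by $f$ has expectation $\mu[\ker f]$.

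Exactly $\binom n{|\mathbf a|}\mathbf a!$ of these maps have kernel $\mathbf a$: choose the image, then the map onto it. Hence

$$\mathbb E\big[Z_n(w_1)\cdots Z_n(w_k)\big]=\sum_{\mathbf a\in\operatorname{Orp}(w_1,\dots,w_k)}\binom n{|\mathbf a|}\,\mathbf a!\,\mu[\mathbf a].$$

For $q\ge1$, the coefficient of $n$ in $\binom nq=n(n-1)\cdots(n-q+1)/q!$ is $(-1)^{q-1}/q$. Comparing with (3) gives (a). ∎

### Proof of (b)

Apply (1) to $\mu=\sum_{q\ge0}\kappa^q/q!$. Since $\kappa(\varnothing)=0$, only cuts of $w$ into nonempty pieces contribute. These are exactly the elements of $\operatorname{Orp}(w)$. ∎

### Proof of (c)

Write $c(u,v)=\operatorname{Cov}(X(u),X(v))$. This is zero if either word is empty.

Fix nonempty $u\in I^*$ and $v\in J^*$, and suppose that $c$ vanishes on all pairs in $I^*\times J^*$ of smaller total length. By (1) and independence,

$$\operatorname{Cov}\big(Z_n(u),Z_n(v)\big)=\sum_{\substack{u=u_1\cdots u_n\\ v=v_1\cdots v_n}}\left(\prod_{i=1}^n\mathbb E\big[X(u_i)X(v_i)\big]-\prod_{i=1}^n\mu(u_i)\mu(v_i)\right).$$

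The two products agree factor by factor unless $(u_i,v_i)=(u,v)$ for some $i$. In that case all other pieces are empty and the summand is $c(u,v)$. There are $n$ choices of $i$, so the right side equals $n\,c(u,v)$.

By (3), the polynomial $\mathbb EZ_n(u)\,\mathbb EZ_n(v)$ is divisible by $n^2$, and so the coefficient of $n$ on the left side is $\kappa(u⧢v)$. Therefore

$$\kappa(u⧢v)=c(u,v). \tag{4}$$

If (ii) holds, then (4) applies to every pair of nonempty words and gives (iii). If (ii) fails, apply (4) to a pair of least total length with $c(u,v)\ne0$. It shows that (iii) fails.

Clearly (i) implies (ii). Conversely, (ii) says that the joint law of $(X|_I,X|_J)$ has the same mixed moments as the product of its marginals. Under (H) the two laws are therefore equal, which is (i). ∎

This completes the proof of the theorem.

## 4. Complements on the determinacy hypothesis

Nothing in this section is used in Section 3.

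### 4.1. The class of competing laws

As in [1, Appendix A], hypothesis (H) refers to uniqueness among laws of pairs of signatures. The theorem remains true if uniqueness is assumed only among laws of pairs $(Y|_I,Y|_J)$ that come from a single random signature $Y$. It suffices to show that, under (ii), the product of the marginals has this form.

Let $\pi_I$ set to zero all coordinates outside $I^*$. This map is multiplicative and corresponds to projecting the path. By (ii) with $u=v$, the signature $\pi_{I\cap J}X$ is almost surely a constant $g$. If $I$ and $J$ are disjoint, then $g=1$. Put

$$Y=(\pi_IX_1)\,g^{-1}\,(\pi_JX_2).$$

This is a random signature, since paths can be concatenated and reversed. Almost surely $\pi_IY=\pi_IX_1$ and $\pi_JY=\pi_JX_2$, as required.

### 4.2. Determinacy of the marginals suffices

Call a random signature with integrable coordinates *determinate* if every random signature with the same expectation has the same law. The following analogue of a consequence of Petersen's theorem [9] shows that (H) may be replaced by determinacy of $X|_I$ and $X|_J$ separately.

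**Proposition.** *Let $U,V$ be determinate random signatures on one probability space. If every coordinate of $U$ is uncorrelated with every coordinate of $V$, then $U$ and $V$ are independent.*

*Proof.* Let $\mathcal A$ be the linear span of the coordinates of $V$. By (2), it is an algebra containing the constants. If $h\in\mathcal A$ and $h\ge1$, the probability measure $h\,d\mathbb P/\mathbb Eh$ gives $U$ the same expectation as $\mathbb P$ does, and hence the same law. Thus

$$\mathbb E[\mathbf 1_Fh]=\mathbb P(F)\,\mathbb Eh\qquad\text{for all }F\in\sigma(U).$$

This extends to every $h\in\mathcal A$, because $4h=\big(1+(h+1)^2\big)-\big(1+(h-1)^2\big)$. So conditioning on any $F\in\sigma(U)$ of positive probability preserves the expectation of $V$, and hence its law. ∎

Chevyrev and Lyons [10, Proposition 6.1] proved that $U$ is determinate if $\sum_m\lambda^m\|\mathbb EU^{(m)}\|<\infty$ for all $\lambda>0$, where $U^{(m)}$ is the component of degree $m$. With the proposition, this gives the sufficient condition of [1, Proposition A.2] without the multivariate extension in [1, Lemma A.1].

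### 4.3. Determinacy of the whole path does not suffice

**Example.** *There is a random polygonal path in $\mathbb R^2$ whose signature is determinate and satisfies (iii) for $I=\{1\}$ and $J=\{2\}$, but whose two components are dependent.*

The construction combines dependent variables whose moments factorise (compare [11]) with the device of adjoining a reciprocal to force determinacy (compare [12]).

Take distinct laws $\rho_0,\rho_1$ on $(1,\infty)$ with the same finite moments of all orders. For instance, translate by $1$ the two Stieltjes densities $\ell(t)(1\pm\sin(2\pi\log t))$, where $\ell$ is the standard lognormal density. Their moments agree because, for a standard normal $N$ and an integer $m\ge0$,

$$\mathbb E[e^{mN}\sin(2\pi N)]=e^{m^2/2}\,\mathbb E\sin(2\pi(N+m))=0.$$

Let $A$ be uniform on $\{0,1\}$. Given $A$, let $B$ have law $\rho_A$, and put $C=1/B$. Let $X$ be the signature of the polygonal path with successive increments

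$$(B-1)e_2,\qquad Ce_1,\qquad e_2,\qquad (A-C)e_1 .$$

Then $X(1)=A$, $X(2)=B$ and $X(12)=C$. Every coordinate of $X$ is a polynomial in $A,B,C$, so it is integrable.

The coordinates of $X|_{\{1\}}$ are $A^m/m!$, and those of $X|_{\{2\}}$ are $B^r/r!$. They are uncorrelated because $\mathbb E[B^r\mid A]$ is constant. So (ii) holds, and hence (iii). But (i) fails because $\rho_0\ne\rho_1$.

It remains to show that $X$ is determinate. Let $Y$ be a random signature with $\mathbb EY=\mathbb EX$. By (2), every polynomial in the coordinates has the same expectation for $Y$ as for $X$. Applying this to squares shows that every polynomial identity among the coordinates of $X$ holds almost surely for $Y$.

In particular, $Y(2)Y(12)=1$, and each $Y(w)$ is the same polynomial in $Y(1),Y(2),Y(12)$ as $X(w)$ is in $A,B,C$. Thus $Y$ is almost surely the same function of $(Y(1),Y(12))$ as $X$ is of $(A,C)$. These two vectors have the same moments. Since $(A,C)$ is bounded, they have the same law. Hence $Y$ and $X$ have the same law. ∎
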